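\documentclass[11pt]{amsart}
\usepackage[top=28mm,bottom=28mm,left=31.5mm,right=31.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Le}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\HB}{HB}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\title{Charts, dimension and measure in $H$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein, Garc\'ia and Zou that the $H$-structures associated to a one-dimensional measurable structure are generalized measurable. Each definable set is compared with a set definable in the original language by counting preimages under a projection. This comparison is first order in the parameters, so the definability of dimension and measure follows at once by compactness. The construction makes no use of forking, and the hypothesis of nowhere triviality can be dropped.
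\end{abstract}

\maketitle

\section{Introduction}

A complete theory $T$ is called \emph{geometric} when it eliminates $\exists^\infty$ and algebraic closure is a pregeometry in each of its models. Definable sets then have a dimension which varies definably in families. Theories of $SU$-rank $1$ and dense o-minimal theories are the standard examples.

An \emph{$H$-structure} is obtained from a model $M$ of such a theory by naming an algebraically independent set $H$ which meets every infinite definable subset of $M$ and is far from spanning $M$ (Definition~\ref{def:H}). Berenstein and Vassiliev \cite{BV} introduced these expansions, following work of Dolich, Miller and Steinhorn \cite{DMS} in the o-minimal case, and showed that they share a complete theory $T^{ind}$.

The \emph{measurable structures} of Macpherson and Steinhorn \cite{MS} axiomatize the way in which definable sets are counted in finite fields. Each definable set receives a dimension in $\N$ and a real measure, and these are additive, are definable in families, and satisfy a Fubini property. Measurable structures have finite $SU$-rank, whereas $T^{ind}$ has $SU$-rank $\omega$ if $T$ is non-trivial of $SU$-rank $1$. To measure $H$-structures one therefore needs the \emph{generalized measurable structures} of \cite{AMSW}, which allow values in other semirings. Berenstein, Garc\'ia and Zou \cite[Theorem 5.18]{BGZ} proved that if $T$ is nowhere trivial and measurable of dimension one, then $T^{ind}$ is generalized measurable, with dimensions in $\N\times\N$.

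Our aim is to give a much shorter proof of their theorem. We keep their recipe for the measure. A typical point $a$ of a definable set $X$ depends on a finite set of $k$ elements of $H$, its $H$-basis. One finds a set $D$, definable in the original language $\Le$, which captures the pairs $(a,z)$ with $z$ an enumeration of this set, and one divides the measure of $D$ by $k!$. In \cite{BGZ} the relation between $X$ and $D$ is expressed by conditions on the types of maximal $SU$-rank over the parameters and their $H$-basis. Most of the work there goes into showing that these conditions can be maintained as the parameters vary.

We express the relation by counting instead. We call $D$ a \emph{chart} of $X$ if, away from finitely many explicitly given smaller sets, a point $a$ has exactly $k!$ preimages $(a,z)\in D$ with $z\in H^k$ when $a\in X$, and none otherwise. This is a single first-order condition on the parameters, so definability is immediate. There is no need to define the $H$-basis of the parameters uniformly, or to approximate formulas by existential ones in families. For the Fubini property we do not assemble a formula from formulas for the fibres. We take one chart of the total space and observe that its slices are charts of the fibres. Since $SU$-rank plays no role, the theorem holds without nowhere triviality (Theorem~\ref{thm:main}).

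Several ingredients are borrowed. The $H$-basis is due to \cite{BV} and its additivity to Carmona \cite{Car}; we reprove both in a few lines. Condition (C2) below and the binomial count in the Fubini argument already appear in \cite[Definition 3.2 and Theorem 5.16]{BGZ}. The only result about $H$-structures on which the construction relies is the description of their types in \cite{BV}. In a related direction, van den Dries \cite{vdD} extends measures with a Fubini property from a stably embedded set to the sets fiberable over it. His theorem does not apply here, as $M$ is not fiberable over $H$.

Section~\ref{sec:prelim} attaches a rank in $\N\times\N$ to each tuple. Section~\ref{sec:charts} constructs charts, for an arbitrary geometric theory. Section~\ref{sec:SU} identifies our rank with the $SU$-rank in the nowhere trivial case, and is needed only for the comparison with \cite{BGZ}. Section~\ref{sec:measure} defines the measure and proves the theorem. All comparisons with \cite{BGZ}, and its numbering, refer to the arXiv version.

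\section{Preliminaries: $H$-bases and the rank of a tuple}\label{sec:prelim}

Let $T$ be a complete geometric theory in a language $\Le$, and let $\Le_H=\Le\cup\{H\}$, with $H$ a new unary predicate. The symbols $\acl$, $\dim$ and $\tp$, and the word \emph{independent}, always refer to $\Le$ and to its algebraic closure. The letters $a,b,c,v,w,x,y,z$ stand for finite tuples, and juxtaposition stands for union.

\begin{definition}\label{def:H}
Let $M\models T$ and let $H\subseteq M$ be independent. Then $(M,H)$ is an \emph{$H$-structure} if every non-algebraic $1$-type over a finite-dimensional set $C\subseteq M$ is realized in $H$ (\emph{density}) and is also realized outside $\acl(CH)$ (\emph{extension}). A set $A\subseteq M$ is \emph{$H$-independent} if $H\setminus A$ is independent over $A$; equivalently, if $A$ is independent from $H$ over $A\cap H$.
\end{definition}

\begin{fact}[{\cite[Section 2]{BV}}]\label{fact:BV}
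The $H$-structures associated to $T$ have a common complete theory $T^{ind}$, and every $|T|^+$-saturated model of $T^{ind}$ is an $H$-structure. In such a model, two $H$-independent tuples have the same $\Le_H$-type provided that they have the same $\Le$-type and the same coordinates lie in $H$.
\end{fact}

We fix a $|T|^+$-saturated $(M,H)\models T^{ind}$. \emph{Definable} means $\Le_H$-definable with parameters. The letters $A$ and $A'$ always denote \emph{finite $H$-independent} sets. Put
\[
\HB(a/A)=\{e\in H\setminus A:\ e\in\acl(Aa\cup(H\setminus\{e\}))\},\qquad A[a]=Aa\cup\HB(a/A).
\]
The set $\HB(a/A)$ is the \emph{$H$-basis} of $a$ over $A$.

\begin{lemma}\label{lem:HB}
The set $\HB(a/A)$ is the least finite $B\subseteq H$ with $\dim(a/AB)=\dim(a/AH)$. Each of its elements is algebraic over $Aa$ and the remaining ones. The set $A[a]$ is $H$-independent, and $A[a]\cap H=(A\cap H)\cup\HB(a/A)$.
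\end{lemma}

\begin{proof}
Take any finite $B\subseteq H$ with $\dim(a/AB)=\dim(a/AH)$. The set $H\setminus AB$ is independent over $AB$, and so by symmetry over $AaB$. Hence $\HB(a/A)\subseteq B$, the set $AaB$ is $H$-independent, and $AaB\cap H=(A\cap H)\cup B$. If $B$ is minimal, it is disjoint from $A$, and removing any $e\in B$ raises $\dim(a/AB)$. By symmetry $e\in\acl(Aa\cup(B\setminus\{e\}))$. Thus $B=\HB(a/A)$.
\end{proof}

In particular, any finite tuple $c$ lies in a finite $H$-independent set, namely $\emptyset[c]$.

\begin{definition}
The \emph{rank} of $a$ over $A$ is the pair
\[
\rho(a/A)=\big(\dim(a/AH),\,|\HB(a/A)|\big)\in\N^2 .
\]
Pairs are added coordinatewise and ordered lexicographically.
\end{definition}

\begin{lemma}\label{lem:add}
The set $\HB(ab/A)$ is the disjoint union of $\HB(b/A)$ and $\HB(a/A[b])$. Consequently $\rho(ab/A)=\rho(b/A)+\rho(a/A[b])$.
\end{lemma}

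\begin{proof}
Clearly $\HB(b/A)\subseteq\HB(ab/A)$. Any other $e\in H\setminus A$ lies outside $A[b]$, and then $A[b]a\cup(H\setminus\{e\})=Aab\cup(H\setminus\{e\})$. So $e\in\HB(ab/A)$ if and only if $e\in\HB(a/A[b])$. The first coordinate of $\rho$ is additive because $\dim$ is.
\end{proof}

\section{Cells, charts and definability of dimension}\label{sec:charts}

\begin{definition}
Let $r=(n,k)\in\N^2$. An \emph{$r$-cell}, or cell of \emph{shape} $r$, is an $\Le$-definable set $D\subseteq M^m\times M^k$ such that:
\begin{enumerate}
\item[(C1)] for every $z\in M^k$, the set $\{x:(x,z)\in D\}$ has dimension at most $n$;
\item[(C2)] for every $i\leq k$, the map forgetting the coordinate $z_i$ is finite-to-one on $D$.
\end{enumerate}
It is a cell \emph{over $A$} if it is $\Le$-definable over $A$. Its \emph{shadow} is the set
\[
\{a\in M^m:(a,z)\in D\text{ for some }z\in H^k\}.
\]
If $D$ is over $A$, a point $(a,z)\in D$ is \emph{$H$-generic} over $A$ when $z\in H^k$ and $\rho(a/A)=r$.
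\end{definition}

An $r$-cell has dimension at most $n+k$. The $r$-cells in $M^m\times M^k$ are closed under finite unions, under passing to $\Le$-definable subsets, and under permuting $z_1,\dots,z_k$.

\begin{lemma}\label{lem:cell}
Let $r=(n,k)$ and let $D$ be an $r$-cell over $A$. Genericity is understood over $A$.
\begin{enumerate}
\item Every $a$ in the shadow of $D$ has $\rho(a/A)\leq r$. If $(a,z)\in D$ is $H$-generic, then $z$ enumerates $\HB(a/A)$.
\item $D$ has an $H$-generic point if and only if $\dim D=n+k$.
\item $H$-generic points of $D$ with the same $\Le$-type over $A$ have the same $\Le_H$-type over $A$.
\item Every tuple $a$ extends to an $H$-generic point $(a,z)$ of some cell over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a,z)\in D$ with $z\in H^k$. By (C1), $\dim(a/AH)\leq\dim(a/Az)\leq n$. If $\dim(a/AH)<n$, then $\rho(a/A)<r$. Otherwise $\HB(a/A)\subseteq z$ by Lemma~\ref{lem:HB}. So $\rho(a/A)\leq r$, with equality only if $z$ enumerates $\HB(a/A)$.

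(2) If $(a,z)$ is $H$-generic, then $\dim(z/A)=k$ by (1) and $\dim(a/Az)\geq n$, so $\dim D=n+k$. Conversely, let $(a',z')\in D$ have dimension $n+k$ over $A$. By (C1), $\dim(z'/A)=k$ and $\dim(a'/Az')=n$. Apply density to the coordinates of $z'$ in turn, and then extension to $n$ coordinates of $a'$ which are independent over $Az'$. This gives a realization $(a,z)$ of $\tp(a'z'/A)$ with $z\in H^k$ and $\dim(a/AH)=n$. The $z_i$ are distinct and outside $A$, so by (C2) they belong to $\HB(a/A)$. Hence $\rho(a/A)\geq r$, and equality holds by (1).

(3) For an $H$-generic point $(a,z)$, the set $Aaz=A[a]$ is $H$-independent and meets $H$ in $(A\cap H)\cup z$. So $\tp(az/A)$ determines which coordinates lie in $H$, and Fact~\ref{fact:BV} applies.

(4) Let $z$ enumerate $\HB(a/A)$, and let $a_0$ be a maximal subtuple of $a$ independent over $AH$. By Lemma~\ref{lem:HB}, $a$ is algebraic over $Aa_0z$, and each $z_i$ is algebraic over $Aa$ and the other $z_j$. A formula in $\tp(az/A)$ witnessing these algebraicities, with explicit bounds, defines a cell of shape $\rho(a/A)$.
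\end{proof}

\begin{corollary}\label{cor:cover}
A set $X$ definable over $A$ is covered by the shadows of finitely many cells over $A$ whose shapes are ranks over $A$ of points of $X$. If $X\neq\emptyset$, then $\rho(a/A)$ attains a maximum on $X$. For each $r$, the set $\{a\in M^m:\rho(a/A)\geq r\}$ is type-definable over $A$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:cell}(4) and compactness, and the second then follows from Lemma~\ref{lem:cell}(1). By the same two items, $\rho(a/A)\geq r$ if and only if $a$ avoids the shadows of all cells over $A$ of shape less than $r$.
\end{proof}

\begin{definition}\label{def:chart}
Let $X\subseteq M^m$ be definable. A \emph{chart} of $X$ is an $(n,k)$-cell $D\subseteq M^m\times M^k$ of dimension $n+k$ with the following property. There are finitely many cells $E_1,\dots,E_s$, of shapes less than $(n,k)$, such that every $a\in M^m$ outside their shadows satisfies
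\begin{equation}\label{eq:count}
\big|\{z\in H^k:(a,z)\in D\}\big|=\begin{cases}k!&\text{if }a\in X,\\ 0&\text{if }a\notin X.\end{cases}
\end{equation}
It is a chart \emph{over $A$} if $X$ is definable over $A$ and $D,E_1,\dots,E_s$ can be taken to be cells over $A$. In that case it is also a chart over every $A'\supseteq A$.
\end{definition}

\begin{example}\label{ex:sum}
Let $T$ be the theory of infinite vector spaces over $\mathbb{F}_p$, with $p$ odd. The $(0,2)$-cell $x=z_1+z_2$ is a chart of $H+H$. Indeed, \eqref{eq:count} fails only at the points $2e$ with $e\in H$, and these form the shadow of the $(0,1)$-cell $x=2z_1$.
\end{example}

The definition of a chart is suited to varying the parameters. When the parameters are fixed we use the following reformulation.

\begin{lemma}\label{lem:criterion}
Let $X$ be definable over $A$ and let $D$ be a cell over $A$ of shape $r=(n,k)$. Then $D$ is a chart of $X$ over $A$ if and only if:
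\begin{enumerate}
\item[(a)] $r=\max\{\rho(a/A):a\in X\}$, and
\item[(b)] whenever $\rho(a/A)=r$ and $z\in H^k$, we have $(a,z)\in D$ if and only if $a\in X$ and $z$ enumerates $\HB(a/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D$ is a chart over $A$. By Lemma~\ref{lem:cell}(1), any $a$ with $\rho(a/A)\geq r$ avoids the shadows of the $E_j$, so it satisfies \eqref{eq:count}. If $a\in X$, then $a$ is in the shadow of $D$. Hence $\rho(a/A)=r$, and the $k!$ tuples counted in \eqref{eq:count} must be the $k!$ enumerations of $\HB(a/A)$. This proves (b), and shows that $X$ has no point of rank above $r$. It has a point of rank $r$ by (b) and Lemma~\ref{lem:cell}(2).

Conversely, (a) and (b) give an $H$-generic point of $D$, so $\dim D=n+k$. The set where \eqref{eq:count} fails is definable over $A$. It has no point of rank $r$, by (b). It has no point of rank above $r$, since such a point lies neither in $X$ nor in the shadow of $D$. Corollary~\ref{cor:cover} now provides the $E_j$.
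\end{proof}

\begin{proposition}\label{prop:charts}
Every non-empty set $X$ definable over $A$ has a chart over $A$. Any two charts $D,D'$ of $X$ have the same shape $(n,k)$, and $\dim(D\triangle D')<n+k$.
\end{proposition}

\begin{proof}
Let $r=(n,k)$ be the maximal rank over $A$ of a point of $X$, and let $G$ be the type-definable set $\{a:\rho(a/A)\geq r\}$. Given $a\in X\cap G$, use Lemma~\ref{lem:cell}(4) to extend it to an $H$-generic point $(a,z)$ of an $r$-cell $C$ over $A$. Any realization $(a',z')$ of $\tp(az/A)$ with $a'\in G$ and $z'\in H^k$ is again an $H$-generic point of $C$, so $a'\in X$ by Lemma~\ref{lem:cell}(3). By compactness, there is an $r$-cell $C_a\subseteq C$ over $A$ which contains $(a,z)$ and whose shadow meets $G$ only inside $X$.

By compactness again, the shadows of finitely many $C_a$ cover $X\cap G$. Let $D$ be the union of these cells and of their images under all permutations of $z_1,\dots,z_k$. A point of $G$ lies in the shadow of $D$ exactly when it lies in $X$. By Lemma~\ref{lem:cell}(1) and the symmetry of $D$, condition (b) of Lemma~\ref{lem:criterion} holds, so $D$ is a chart over $A$.

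Given two charts $D,D'$, choose $A'$ over which both are charts. By Lemma~\ref{lem:criterion} they have the same shape and the same $H$-generic points over $A'$. So the cell $D\triangle D'$ has no $H$-generic point, and Lemma~\ref{lem:cell}(2) applies.
\end{proof}

We call the common shape of the charts of $X\neq\emptyset$ the \emph{dimension} of $X$ in $(M,H)$, and denote it by $\rho(X)$. Thus $\rho(X)=\max\{\rho(a/A):a\in X\}$ for every $A$ over which $X$ is definable.

\begin{proposition}\label{prop:open}
Let $\varphi(x,y)$ be an $\Le_H$-formula and $\theta(x,z,v)$ an $\Le$-formula, both without parameters. Suppose that $\theta(M,c)$ is a chart of $\varphi(M,b)$ of shape $r$. Then there is a formula $\chi(y,v)$ without parameters, true of $(b,c)$, such that $\theta(M,c')$ is a chart of $\varphi(M,b')$ of shape $r$ whenever $\chi(b',c')$ holds.
\end{proposition}

\begin{proof}
Fix $\Le$-formulas defining $E_1,\dots,E_s$, and fix their shapes. Since dimension and finiteness are definable in $T$, Definition~\ref{def:chart} is then a first-order condition on $b$, $c$ and the parameters of the $E_j$. Quantify the latter existentially.
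\end{proof}

\begin{corollary}\label{cor:dimdef}
On the non-empty sets of the form $\varphi(M,b)$, the function $\rho$ takes finitely many values, each for a $\emptyset$-definable set of parameters $b$.
\end{corollary}

\begin{proof}
The formulas $\exists v\,\chi(y,v)$ cover $\exists x\,\varphi(x,y)$, and the dimension is constant on each. By compactness, finitely many of them suffice.
\end{proof}

\section{Comparing dimension and $SU$-rank}\label{sec:SU}

In this section $T$ has $SU$-rank $1$ and is \emph{nowhere trivial}. This means that for every small set $C$ and every element $e\notin\acl(C)$, there are tuples $b,c$ such that $e$ is algebraic over $Cbc$, but over neither $Cb$ nor $Cc$. We write $\SU$ for the $SU$-rank in $T^{ind}$.

\begin{fact}[{\cite[Section 5, in particular Corollaries 5.7 and 5.8]{BV}}]\label{fact:SU}
The theory $T^{ind}$ is supersimple. For a single element $e$, we have $\SU(e/A)=1$ if $e\in H\setminus A$, and $\SU(e/A)=\omega$ if $e\notin\acl(AH)$.
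\end{fact}

The next computation is the one made in \cite[Proposition 2.18]{BGZ}.

\begin{proposition}\label{prop:SU}
If $\rho(a/A)=(n,k)$, then $\SU(a/A)=\omega\cdot n+k$.
\end{proposition}

\begin{proof}
Take $z$ and $a_0$ as in the proof of Lemma~\ref{lem:cell}(4). Then $a\in\acl(Aa_0z)$, and $z$ is $\Le_H$-algebraic over $Aa$ by Lemma~\ref{lem:cell}(1). So $\SU(a/A)=\SU(a_0z/A)$. Adjoin to $A$ the coordinates of $z$ and then those of $a_0$, one at a time. All the intermediate sets are $H$-independent. By Fact~\ref{fact:SU}, each of the first $k$ steps has $SU$-rank $1$ and each of the last $n$ has $SU$-rank $\omega$. The upper and lower bounds in the Lascar inequalities both equal $\omega\cdot n+k$.
\end{proof}

Hence a definable set of dimension $(n,k)$ has $SU$-rank $\omega\cdot n+k$, and this rank is attained by a type. By Corollary~\ref{cor:dimdef}, $SU$-rank is definable in families. This recovers \cite[Lemma 3.10 and Theorem 3.13]{BGZ}.

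\section{Measure and the Fubini property}\label{sec:measure}

It is convenient to write a dimension $\delta$ and a measure $\mu$ as one monomial $\mu t^\delta$, as in \cite{AMSW}. For $\Delta=\N$ or $\Delta=\N^2$, let $S(\Delta)$ consist of $0$ and the monomials $\mu t^\delta$ with $\mu\in\mathbb{R}^{>0}$ and $\delta\in\Delta$. Monomials are multiplied as usual. Two monomials with the same exponent are added as usual, and otherwise their sum is the one with the larger exponent. They are ordered first by exponent and then by coefficient. Let $\mathcal{R}$ be the subsemiring of $S(\N^2)$ in which the monomials of exponent $(0,0)$ are required to have integer coefficients.

\begin{definition}[\cite{MS,AMSW}]
Let $S$ be one of these semirings. A structure is \emph{$S$-measurable} if there is a function $h$ from its definable sets to $S$ such that:
\begin{enumerate}
\item[(M1)] $h(X)=|X|$ if $X$ is finite;
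\item[(M2)] for each formula $\varphi(x,y)$ without parameters, $h(\varphi(x,b))$ takes finitely many values, each for a $\emptyset$-definable set of parameters $b$;
\item[(M3)] $h(X_1\cup X_2)=h(X_1)+h(X_2)$ for disjoint $X_1,X_2$;
\item[(M4)] if $f:X\to Y$ is a definable surjection all of whose fibres have value $\alpha$, then $h(X)=\alpha\cdot h(Y)$.
\end{enumerate}
An $S(\N)$-measurable structure is called \emph{measurable}, and \emph{one-dimensional} if the value of its universe has exponent $1$. An $\mathcal{R}$-measurable structure is \emph{generalized measurable with measure semiring $\mathcal{R}$}.
\end{definition}

Using the formulas provided by (M2), all four conditions are expressed by sets of first-order sentences. So $h$ passes to every elementarily equivalent structure, and we may work in saturated models. We recall why the setting of the previous sections applies.

\begin{lemma}
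The theory of a one-dimensional measurable structure is geometric, and the exponent of $h(D)$ is $\dim D$ for every non-empty definable $D$.
\end{lemma}

\begin{proof}
By (M1) and (M3), a set of value $\mu t^0$ has at most $\mu$ elements. So a non-empty definable set in one variable has exponent $0$ if it is finite and $1$ otherwise, and (M2) eliminates $\exists^\infty$. Let $\delta(a/C)$ be the least exponent of a $C$-definable set containing $a$. Restricting to fibres of constant value, we get $\delta(ab/C)=\delta(a/Cb)+\delta(b/C)$ from (M2)--(M4). For a single element, $\delta$ is $0$ or $1$ according to whether the element is algebraic. Exchange follows, and $\delta=\dim$. By compactness and (M3), the exponent of $h(D)$ is the maximum of $\delta$ on $D$.
\end{proof}

From now on $T$ is the theory of a one-dimensional measurable structure, and $h$ is the corresponding function on the $\Le$-definable sets of $M$. For an $\Le$-definable set $D$ of dimension at most $d$, let $\mu_d(D)$ be the coefficient of $h(D)$ if $\dim D=d$, and $0$ otherwise. Then $\mu_d$ is finitely additive and ignores sets of dimension less than $d$.

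\begin{definition}\label{def:measure}
Put $h_H(\emptyset)=0$. If $X$ has a chart $D$ of shape $(n,k)$, put
\[
h_H(X)=\frac{\mu_{n+k}(D)}{k!}\,t^{(n,k)} .
\]
\end{definition}

By Proposition~\ref{prop:charts}, this assigns a well-defined value to every definable set. A non-empty $\Le$-definable set $X$ of value $\mu t^n$ is a chart of itself of shape $(n,0)$, so $h_H(X)=\mu t^{(n,0)}$. In particular (M1) holds. A set with a chart of shape $(0,0)$ equals that chart and is finite, so $h_H$ takes values in $\mathcal{R}$. In Example~\ref{ex:sum}, with Morley degree as the measure, we find $h_H(H+H)=\frac12t^{(0,2)}$, as in \cite[Example 5.12]{BGZ}.

\begin{lemma}\label{lem:M23}
The function $h_H$ satisfies \textup{(M2)} and \textup{(M3)}.
\end{lemma}

\begin{proof}
Let $\theta(M,c)$ be a chart of $\varphi(M,b)$, and take $\chi$ from Proposition~\ref{prop:open}. By (M2) for $h$, the condition $h(\theta(M,v))=h(\theta(M,c))$ is expressed by an $\Le$-formula $\psi(v)$ without parameters. The formula $\exists v\,(\chi(y,v)\wedge\psi(v))$ holds of $b$ and determines $h_H(\varphi(M,y))$. Finitely many such formulas cover $\exists x\,\varphi(x,y)$, which proves (M2).

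Let $X_1,X_2$ be disjoint and non-empty, with charts $D_1,D_2$ over a common $A$, of shapes $r_1\geq r_2$. We apply Lemma~\ref{lem:criterion}. If $r_1>r_2$, then $D_1$ is a chart of $X_1\cup X_2$. If $r_1=r_2=(n,k)$, then $D_1\cup D_2$ is a chart of $X_1\cup X_2$. In this case $D_1\cap D_2$ has no $H$-generic point, so it has dimension less than $n+k$ and $\mu_{n+k}(D_1\cup D_2)=\mu_{n+k}(D_1)+\mu_{n+k}(D_2)$. Either way (M3) holds.
\end{proof}

\begin{proposition}\label{prop:fubini}
The function $h_H$ satisfies \textup{(M4)}.
\end{proposition}

\begin{proof}
Permuting the coordinates of a definable set takes charts to charts and does not change $h_H$. It therefore suffices to treat coordinate projections, since the general case follows by projecting the graph of $f$ onto $X$ and onto $Y$.

So let $Y\neq\emptyset$ and $X\subseteq M^m\times Y$ be definable over $A$. Suppose that $h_H(Y)=\nu_2t^{r_2}$, and that every fibre $X_b$ with $b\in Y$ has value $\nu_1t^{r_1}$. Write $r_i=(n_i,k_i)$ and $r=r_1+r_2=(n,k)$. For $(a,b)\in X$ we have $\rho(b/A)\leq r_2$ and $\rho(a/A[b])\leq r_1$, and both bounds can be attained at once. By Lemma~\ref{lem:add}, $\rho(X)=r$, and
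\begin{equation}\label{eq:generic}
\text{if $(a,b)\in X$ and $\rho(ab/A)=r$, then $\rho(b/A)=r_2$.}
\end{equation}

Let $D$ and $E$ be charts over $A$ of $X$ and $Y$. We may assume that all the sections $\{x:(x,y,z)\in D\}$ have dimension at most $n_1$. Indeed, if $(a,b,z)\in D$ is $H$-generic, then $\dim(b/Az)\geq n_2$ by \eqref{eq:generic}, so by (C1) the section over $(b,z)$ has dimension at most $n_1$. Removing the larger sections thus loses no $H$-generic point, and leaves a chart by Lemma~\ref{lem:criterion}.

For $I\subseteq\{1,\dots,k\}$ of size $k_2$, let $z_I$ be the corresponding subtuple of $z$, and put
\[
D_I=\{(x,y,z)\in D:(y,z_I)\in E\}.
\]
Let $(a,b,z)\in D$ be $H$-generic. Then $z$ enumerates $\HB(ab/A)$, which contains $\HB(b/A)$. By \eqref{eq:generic} and Lemma~\ref{lem:criterion}, the point lies in $D_I$ if and only if $z_I$ enumerates $\HB(b/A)$, and this happens for exactly one $I$. By Lemma~\ref{lem:cell}(2), the sets $D_I$ partition $D$ up to a set of dimension less than $n+k$. Hence
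\begin{equation}\label{eq:sum}
\mu_{n+k}(D)=\sum_I\mu_{n+k}(D_I).
\end{equation}

Fix $I$, let $J$ be its complement, and consider the map $D_I\to E$ given by $(x,y,z)\mapsto(y,z_I)$. Regard its fibre $F_{b,w}$ over $(b,w)$ as a set of pairs $(x,z_J)$. By our assumption on the sections of $D$, every $F_{b,w}$ is an $r_1$-cell, so it has dimension at most $n_1+k_1$.

We claim that $F_{b,w}$ is a chart of $X_b$ when $(b,w)\in E$ is $H$-generic. In that case $b\in Y$ and $Abw=A[b]$. Suppose that $\rho(a/A[b])=r_1$, so that $\rho(ab/A)=r$. For $z\in H^k$ with $z_I=w$, Lemmas~\ref{lem:criterion} and~\ref{lem:add} give
\begin{align*}
(a,z_J)\in F_{b,w}&\iff a\in X_b\text{ and $z$ enumerates }\HB(ab/A)\\
&\iff a\in X_b\text{ and $z_J$ enumerates }\HB(a/A[b]).
\end{align*}
The claim follows from Lemma~\ref{lem:criterion}, applied over $A[b]$.

Let $E'$ be the set of $(b,w)\in E$ with $h(F_{b,w})=k_1!\,\nu_1t^{n_1+k_1}$. It is $\Le$-definable over $A$, and by the claim it contains every $H$-generic point of $E$. By Lemma~\ref{lem:cell}(2), $\dim(E\setminus E')<n_2+k_2$. So the part of $D_I$ above $E\setminus E'$ has dimension less than $n+k$, and $h(E')=h(E)=k_2!\,\nu_2t^{n_2+k_2}$. Applying (M4) for $h$ above $E'$, we obtain $\mu_{n+k}(D_I)=k_1!\,k_2!\,\nu_1\nu_2$. Now \eqref{eq:sum} gives
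\[
\mu_{n+k}(D)=\binom{k}{k_2}k_1!\,k_2!\,\nu_1\nu_2=k!\,\nu_1\nu_2 ,
\]
that is, $h_H(X)=\nu_1\nu_2t^{r_1+r_2}$.
\end{proof}

We have now proved the main theorem.

\begin{theorem}\label{thm:main}
Let $T$ be the theory of a one-dimensional measurable structure. Then every model of $T^{ind}$ is generalized measurable with measure semiring $\mathcal{R}$, by a function $h_H$ which assigns $\mu t^{(n,0)}$ to each $\Le$-definable set of value $\mu t^n$. If $T$ is also nowhere trivial, then a definable set whose value has exponent $(n,k)$ has $SU$-rank $\omega\cdot n+k$.
\end{theorem}

\begin{proof}
Condition (M1) and the values on $\Le$-definable sets were checked after Definition~\ref{def:measure}. Conditions (M2)--(M4) are Lemma~\ref{lem:M23} and Proposition~\ref{prop:fubini}, and they pass from $(M,H)$ to all models of $T^{ind}$. In a measurable structure the $SU$-rank is bounded by the dimension \cite[Corollary 3.6]{EM}. So $T$ has $SU$-rank $1$, and the last statement follows from Proposition~\ref{prop:SU}.
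\end{proof}

\begin{remark}
The \emph{one-dimensional coherent measurable} structures of \cite{BGZ} are the one-dimensional measurable structures whose theory is nowhere trivial. For these, $h_H$ is the function constructed there, with the triple $(n,k,\mu)$ written as $\mu t^{(n,k)}$. The dimensions agree by Theorem~\ref{thm:main}. For the measures, let $X$ be definable over $c$, let $\theta$ be a measuring formula for $X$ in the sense of \cite[Definition 5.8]{BGZ}, and let $D$ be a chart of $X$ over $A=\emptyset[c]$. By that definition and Lemma~\ref{lem:criterion}, $\theta$ holds at every $H$-generic point of $D$, and every realization of $\theta$ of dimension $n+k$ over $A$ has the $\Le$-type over $A$ of such a point. By Lemma~\ref{lem:cell}(2), $\theta$ and $D$ differ by a set of dimension less than $n+k$, so they have the same measure.

The semiring as printed in \cite{BGZ} omits the triples $(n,0,\mu)$ with $n>0$, although these are the values given there to infinite $\Le$-definable sets. We have included them in $\mathcal{R}$. In any case $\mu t^{(n,k)}\mapsto(n,n+k,\mu)$ embeds $\mathcal{R}$ in the printed semiring, so the statement also follows in its literal form.
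\end{remark}

\section{Questions}

Our argument does not count points in finite structures. It therefore says nothing about the question raised in \cite{BGZ} of whether the pseudofinite $H$-structures of Zou \cite{Zou} arise from multidimensional asymptotic classes.

We used dimension one to make algebraic closure a pregeometry. Berenstein, Carmona and Vassiliev \cite{BCV} define $H$-structures for supersimple theories of higher rank, with forking independence in place of algebraic independence.

\begin{question}
Let $T$ be measurable of dimension greater than one, and suppose that one of the classes of $H$-structures attached to $T$ in \cite{BCV} is first order. Is its theory generalized measurable?
\end{question}

\end{document}
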